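\documentclass[12pt,draftclsnofoot,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cbc}{\set{C}_{\mathrm{BC}}}
\newcommand{\Cmax}{\set{C}_{\mathrm{max}}}
\newcommand{\Cav}{\set{C}_{\mathrm{av}}}
\newcommand{\Ccr}{\set{C}_{\mathrm{crit}}}
\newcommand{\Lmax}{\set{L}_{\mathrm{max}}}
\newcommand{\Lav}{\set{L}_{\mathrm{av}}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Broadcast Capacity Regions of Bidirectional Relaying for All Error Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

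\begin{document}
\maketitle

\begin{abstract}
A relay broadcasts two messages to two nodes, each of which already knows the message meant for the other. We characterize the $[\eps_1,\eps_2]$-capacity region of this channel for every $[\eps_1,\eps_2]\in[0,1)^2$, for both the maximum and the average probability of error. This includes the zero-error region. For the average error the strong converse holds precisely when $\eps_1+\eps_2<1$, unless the capacity region is a rectangle. On the line $\eps_1+\eps_2=1$ a new region appears. We express it through single-user reliability functions and show that these cannot be avoided. For positive error parameters we also determine the exact second-order regions, off this line in the case of the average error, without any regularity assumption on the channel. At second order the two error criteria can differ, however small the error parameters are.
\end{abstract}

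\section{Introduction}

Two nodes without a direct link can exchange messages through a half-duplex relay in two phases. The relay first decodes both messages from a multiple access channel. It then sends one codeword to both nodes, and each node uses its own message as side information. The second phase is called the bidirectional broadcast channel. Oechtering, Bjelakovi\'c, Schnurr, and Boche \cite{OBSB} showed that its capacity region is
\begin{equation}\label{eq:cbc}
\Cbc=\bigcup_{P}\,[0,I_1(P)]\times[0,I_2(P)],
\end{equation}
where $I_k(P)$ is the mutual information of the link to node $k$ under the input distribution $P$. (Their time-sharing variable can be omitted since $I_k$ is concave.) The region was also obtained in \cite{KS,Xie} and is closely related to the work of Tuncel \cite{Tuncel}.

Suppose now that node $k$ tolerates a fixed error probability $\eps_k$. By \cite{OBSB}, see also \cite{BOSB}, the region remains $\Cbc$ for the maximum error and all $\eps_1,\eps_2\in(0,1)$. For the average error the same is stated there when one parameter is below $\frac12$ and the other is below $\frac14$. One expects some restriction, because of the analogy with compound channels. Ahlswede and Wolfowitz \cite{AW} found that the average error $\eps$-capacity of a finite compound channel is a step function and determined it away from its jumps. Jump points are more delicate; Kieffer \cite{Kieffer} treated them for mixtures of binary symmetric channels. At the other end of the range, Gargano, K\"orner, and Vaccaro \cite{GKV} determined the zero-error capacity of compound channels with an informed decoder. Combined with an XOR at the relay, their theorem settles the zero-error problem for \emph{equal} rates.

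In this work we characterize the region on the whole square $[0,1)^2$ for both criteria. Extending the strong converse to $\eps_1+\eps_2<1$, and showing that it fails for $\eps_1+\eps_2>1$, requires only standard arguments. The substantial cases are those in which an error parameter is zero and the \emph{critical line} $\eps_1+\eps_2=1$. In both, the answer involves single-user quantities for which no single-letter formula is known, namely zero-error capacities and reliability functions. Conversely, the broadcast regions determine the zero-error capacity and the reliability function of every single-user channel.

We then determine the term of order $\sqrt n$ in the logarithms of the code sizes. For single-user channels this term is known from \cite{Strassen,Hayashi,PPV}, and for compound channels under regularity assumptions from \cite{Pol}. Inner bounds for broadcast channels are given in \cite{TK,TSSD}. Recently Tan \cite{Tan} solved the scalar Gaussian broadcast channel without side information under a joint error constraint, with one characterization for both the average and the maximum error. To our knowledge the second-order region of the bidirectional broadcast channel has not been determined before. We will see that with one constraint per node the two criteria lead to different regions.

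The next two subsections fix the model and collect single-user results. Section~\ref{sec:cap} contains the $[\eps_1,\eps_2]$-capacity regions, and Section~\ref{sec:second} the second-order regions. In Section~\ref{sec:disc} we evaluate the latter for a binary channel and explain the role of the reliability function.

\subsection{Bidirectional Broadcast Channel}

The alphabets $\set X,\set Y_1,\set Y_2$ are finite and the channel is memoryless. Only its marginals $W_k:\set X\to\set Y_k$ matter. We write $I_k(P):=I(P,W_k)$ and $C_k:=\max_PI_k(P)$. Logarithms are binary, $[M]:=\{1,\dots,M\}$, and $a^+:=\max\{a,0\}$. For vectors, inequalities, positive parts, and the addition of a scalar are understood coordinatewise.

We index messages by their destination. Thus node $k$ wants $m_k\in[M_k]$ and knows the other message. We call a pair $v=[m_1,m_2]$ a \emph{cell}. The $M_k$ cells which agree in the message known to node $k$ form a \emph{$k$-line}. The $1$-lines are also called rows, and the $2$-lines columns.

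\begin{definition}
An $(M_1,M_2,n)$-code assigns to each cell $v$ a codeword $x(v)\in\set X^n$ and possibly empty decoding sets $\set D_k(v)\subseteq\set Y_k^n$, $k=1,2$, such that the sets $\set D_k(v)$ are disjoint along every $k$-line. The error probability of node $k$ at $v$ is
\[
\lambda_k(v):=1-W_k^n(\set D_k(v)|x(v)).
\]
Its maximum and its mean over all cells are the \emph{maximum} and the \emph{average error} of node $k$. The rates of the code are $r_k:=\frac1n\log M_k$.
\end{definition}

\subsection{Single-User Codes of Constant Composition}

Let $\set P_n$ be the set of types on $\set X^n$, so that $|\set P_n|\le\tau_n:=(n+1)^{|\set X|}$. We denote type classes by $T_P$ and $V$-shells by $T_V(x)$, and we use the usual estimates for them \cite[Ch.~2]{CK}. For $P\in\set P_n$ and $0\le e<1$, let $A_k(n,P,e)$ be the largest size of a code for $W_k$ with codewords in $T_P$ and maximum error at most $e$. For $t\in\R$ put
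\[
\rho_{k,n}(t,P):=\tfrac1n\log A_k\big(n,P,2^{-nt^+-1}\big),\qquad
\rho_{k,n}(t):=\max_{P\in\set P_n}\rho_{k,n}(t,P).
\]
These are the best rates at error exponent $t$. They are nonnegative and nonincreasing in $t$. We need the strong converse and the random coding bound in the following form.

\begin{theorem}[{\cite[Chs.~6 and 10]{CK}}]\label{th:single}
For fixed $e\in(0,1)$ we have $\frac1n\log A_k(n,P,e)=I_k(P)+o(1)$ uniformly in $P\in\set P_n$. Moreover, for each $\delta>0$ there is $t>0$ such that $\rho_{k,n}(t,P)\ge I_k(P)-\delta$ for all large $n$ and all $P\in\set P_n$.
\end{theorem}

For $e=0$ the role of $I_k(P)$ is taken by the zero-error capacity within the type $P$, introduced by Csisz\'ar and K\"orner \cite{CK81}. We include a proof of the known property that we use.

\begin{lemma}\label{lem:zero}
There is a continuous function $Z_k$ such that $\frac1n\log A_k(n,P_n,0)\to Z_k(P)$ whenever $P_n\in\set P_n$ converges to $P$ along an increasing sequence of block lengths.
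\end{lemma}
\begin{IEEEproof}
For a vector $N$ of letter counts, let $2^{b(N)}$ be the number of words with these counts, and let $2^{a(N)}$ be the largest size of a zero-error code among them. Concatenation shows that $a$ is superadditive. For $N\le N'$ we have
\[
0\le a(N')-a(N)\le b(N')-b(N).
\]
Indeed, a random coordinate permutation of an optimal code for $N'$ has on average $2^{a(N')+b(N)-b(N')}$ words ending in a fixed suffix with counts $N'-N$, and their prefixes form a zero-error code. By Fekete's lemma, $a(\lfloor nP\rfloor)/n$ has a limit $Z_k(P)$. Comparing $\lfloor nP\rfloor$ and $nP_n$ with their coordinatewise minimum, and using the continuity of entropy, gives the convergence. Continuity of $Z_k$ follows by a diagonal argument.
\end{IEEEproof}

\section{Capacity Regions of Broadcast Phase}\label{sec:cap}

\begin{definition}
Let $\eps=[\eps_1,\eps_2]\in[0,1)^2$. A pair $R=[R_1,R_2]\ge0$ belongs to $\Cmax(\eps)$ if for every $\delta>0$ and all large $n$ there is an $(M_1,M_2,n)$-code with $r_k\ge R_k-\delta$ and maximum error at most $\eps_k$ at node $k$, $k=1,2$. The region $\Cav(\eps)$ is defined in the same way with the average error.
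\end{definition}

This is the definition of \cite{OBSB}, except that we admit $\eps_k=0$, which means that node $k$ never errs. Both regions are closed. The next definition describes the region on the critical line.

\begin{definition}\label{def:crit}
For $s\in\R$ let $\set K_n(s)$ be the set of all $R\ge0$ for which there are an ordering $(j,k)$ of the two nodes, a type $P\in\set P_n$, a number $\gamma\ge0$, and a channel $V:\set X\to\set Y_k$ with $t:=D(V\|W_k|P)<\infty$, such that
\begin{equation}\label{eq:crit}
\begin{aligned}
R_j&\le\gamma+\rho_{j,n}(t+s,P),\\
R_k&\le\gamma+I(P,V),\\
R_i&\le\rho_{i,n}(\gamma+t+s),\qquad i=1,2.
\end{aligned}
\end{equation}
The \emph{critical region} $\Ccr$ consists of all $R\ge 0$ such that, for each $\delta>0$, we have $(R-\delta)^+\in\set K_n(0)$ for all large $n$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\eps\in[0,1)^2$. Put $J_k:=I_k$ if $\eps_k>0$ and $J_k:=Z_k$ if $\eps_k=0$. Then
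\begin{equation}\label{eq:max}
\Cmax(\eps)=\bigcup_P\,[0,J_1(P)]\times[0,J_2(P)]
\end{equation}
and
\begin{equation}\label{eq:av}
\Cav(\eps)=\begin{cases}
\Cmax(\eps),&\text{if }\eps_1+\eps_2<1,\\
\Ccr,&\text{if }\eps_1+\eps_2=1,\\
[0,C_1]\times[0,C_2],&\text{if }\eps_1+\eps_2>1.
\end{cases}
\end{equation}
\end{theorem}

In particular the region is the same at all points of the critical line. The first two subsections below prove all assertions except the one for this line. The remaining three treat the line.

\subsection{Proof of Achievability}

We show that $[J_1(P),J_2(P)]\in\Cmax(\eps)$. We link short blocks so that one node can decode them forwards and the other backwards. This idea is due to \cite{GKV}. To obtain unequal rates, we link only a part of the labels and let the side information supply the rest.

\subsubsection{Labels}
Fix $d\ge2$ and let $\ell:=\lfloor n/d\rfloor$. We use $d$ blocks of length $\ell$ and ignore the remaining symbols. Choose types $P_\ell\to P$ and put $T:=T_{P_\ell}$. For each $k$ take a code of size $A_k:=A_k(\ell,P_\ell,\eps_k/d)$. Its words are distinct since $\eps_k/d<\frac12$.

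As in Ahlswede's covering lemma \cite{Ahl}, $q$ independent random coordinate permutations of this code miss on average at most $|T|\mathrm e^{-qA_k/|T|}$ words of $T$. Hence $T$ is covered by $2^{b_k}$ permuted copies, where $b_k$ is an integer with
\[
b_k=\log(|T|/A_k)+O(\log\ell).
\]
Let $f_k(x)\in\{0,1\}^{b_k}$ be the label of a copy containing $x$. If node $k$ knows $f_k(x)$, it can decode $x$ with error at most $\eps_k/d$. By symmetry assume $b_1\le b_2$, and write $f_2=(f',f'')$, where $f'$ consists of the first $b_1$ bits.

\subsubsection{Codebook}
For $x=(x_1,\dots,x_d)\in T^d$ define
\begin{align*}
s'(x)&:=\big(f_1(x_1),\ f_1(x_2)\oplus f'(x_1),\ \dots,\ f_1(x_d)\oplus f'(x_{d-1}),\ f'(x_d)\big),\\
s''(x)&:=\big(f''(x_1),\dots,f''(x_d)\big).
\end{align*}
Let $\set F$ be a largest level set of $s'$, so that $|\set F|\ge|T|^d2^{-(d+1)b_1}$. The map $s''$ splits $\set F$ into at most $B:=2^{d(b_2-b_1)}$ classes. Cut every class into groups of size $M_2:=\lceil|\set F|/(2B)\rceil$ and discard the remainders. At most $B(M_2-1)<|\set F|/2$ words are lost. Let $M_1$ be the number of words that are kept.

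\subsubsection{Encoding}
Number the words of each group by $\mathbb Z_{M_2}$. Identify $m_1$ with a pair consisting of a group and an element $u\in\mathbb Z_{M_2}$. The relay sends word number $u+m_2$ of this group.

\subsubsection{Decoding}
The value of $s'$ is fixed, so node 1 knows $f_1(x_1)$ and decodes $x_1$. From $f'(x_1)$ and $s'$ it obtains $f_1(x_2)$, and it continues up to $x_d$. Node 2 knows the group and therefore $s''$. Hence it knows $f_2(x_d)$ and decodes $x_d$. From $f_1(x_d)$, $s'$, and $s''$ it obtains $f_2(x_{d-1})$, and it continues down to $x_1$. The codeword and either message determine the other message.

\subsubsection{Error probability and rates}
A union bound over the first wrongly decoded block gives $\lambda_k(v)\le\eps_k$ for every cell. Furthermore $\log M_k\ge d(\log|T|-b_k)-b_1-1$ for both $k$. Theorem~\ref{th:single} and Lemma~\ref{lem:zero} yield
\[
\liminf_{n\to\infty}r_k\ge J_k(P)-\tfrac1d\log|\set X|.
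\]
Since $d$ is arbitrary, the right side of \eqref{eq:max} lies in $\Cmax(\eps)\subseteq\Cav(\eps)$.

\subsubsection{The case $\eps_1+\eps_2>1$}
If some $C_k$ vanishes, the rectangle equals $\Cbc$. Otherwise take single-user codes with rates just below $C_1$ and $C_2$ and vanishing maximum error. We say that a cell is \emph{devoted to node $k$} if it carries the codeword and the decoding set of $m_k$ from the code for $W_k$, while the decoding set of the other node is empty. Choose $\theta\in(1-\eps_1,\eps_2)$. Devote $\lfloor\theta M_1M_2\rfloor$ cells to node 1 and the rest to node 2. The average errors tend to $1-\theta<\eps_1$ and $\theta<\eps_2$. \done

\subsection{Proof of Converse}

Suppose that a fraction $\beta$ of all cells have codewords of type $P$ and satisfy $\lambda_k(v)\le e<1$. Some $k$-line contains at least $\beta M_k$ of them, and these form a single-user code. Therefore
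\begin{equation}\label{eq:line}
\beta M_k\le A_k(n,P,e).
\end{equation}

For the maximum error, fix $e$ with $\max_k\eps_k<e<1$. For the average error with $\eps_1+\eps_2<1$, fix $e$ with $\eps_1+\eps_2<e<1$. In both cases a fraction at least $c>0$ of the cells, with $c$ independent of $n$, satisfy $\lambda_1(v),\lambda_2(v)\le e$. In the second case this is Markov's inequality for $\lambda_1+\lambda_2$. If $\eps_k=0$, then moreover $\lambda_k(v)=0$ for all cells. Let $P_n$ be the most frequent type among the selected cells and apply \eqref{eq:line} with $\beta\ge c/\tau_n$ to both nodes. Along a subsequence with $P_n\to P$ we get $\limsup r_k\le J_k(P)$ for both $k$. This proves \eqref{eq:max} and the first case of \eqref{eq:av}.

For arbitrary $\eps$, the same argument applied to one node at a time shows that every code with average errors at most $\eps$ has
\begin{equation}\label{eq:rect}
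r_k\le C_k+o(1),\qquad k=1,2.
\end{equation}
This proves the third case. \done

\subsection{Stability of the Critical Region}

We do not assume that the functions $\rho_{k,n}$ converge or have any continuity at positive exponents. The following lemma makes such assumptions unnecessary.

\begin{lemma}\label{lem:slack}
For $R\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R\in\Ccr$.
\item[(ii)] For all $\delta,\eta>0$ we have $(R-\delta)^+\in\set K_n(-\eta)$ for all large $n$.
\item[(iii)] For each $\delta>0$ there is $\eta>0$ such that $(R-\delta)^+\in\set K_n(\eta)$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The sets $\set K_n(s)$ decrease in $s$, so (iii) implies (i) and (i) implies (ii). It remains to find for each $\delta>0$ an $\eta>0$ such that, for large $n$, $R'\in\set K_n(-\eta)$ implies $(R'-\delta)^+\in\set K_n(\eta)$.

By Theorem~\ref{th:single}, every sufficiently small $\eta\in(0,\delta/4)$ satisfies
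\begin{equation}\label{eq:atzero}
\rho_{i,n}(\max\{u,\eta\},P)\ge\rho_{i,n}(u,P)-\delta/2
\end{equation}
for all large $n$ and all $i$, $P$, and $u\in\R$. Let $P,V,\gamma,t$ be parameters for $R'$. Put $\beta:=\min\{1,2\eta/t\}$, with $\beta:=1$ if $t=0$, and
\[
V':=(1-\beta)V+\beta W_k,\qquad\gamma':=(\gamma-2\eta)^+.
\]
By convexity $t':=D(V'\|W_k|P)\le(t-2\eta)^+$. Hence
\[
t'+\eta\le\max\{t-\eta,\eta\},\qquad\gamma'+t'+\eta\le\max\{\gamma+t-\eta,\eta\}.
\]
By Pinsker's inequality, the joint distributions $P\times V$ and $P\times V'$ have $\ell_1$-distance at most $\beta\sqrt{2t}\le2\sqrt\eta$. Uniform continuity gives $I(P,V')\ge I(P,V)-\delta/2$ for small $\eta$. Together with \eqref{eq:atzero}, this shows that $P,V',\gamma'$ satisfy \eqref{eq:crit} for $(R'-\delta)^+$ with $s=\eta$.
\end{IEEEproof}

\subsection{Proof of Achievability on the Critical Line}

Let $\eps_1+\eps_2=1$, so that both parameters lie in $(0,1)$. Devoting every cell to one node now misses the error constraints by an exponentially small amount. We make up for this with a fraction of about $2^{-n\gamma}$ \emph{special} cells, whose two success probabilities add up to about $1+2^{-nt}$.

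By Lemma~\ref{lem:slack} and the closedness of $\Cav(\eps)$, it suffices to achieve a pair $R$ which lies in $\set K_n(\eta)$ for some $\eta>0$ and all large $n$. If a coordinate of $R$ vanishes, then $R\in\Cbc$ and we are done. Otherwise fix $0<\delta<\frac12\min_iR_i$ and put $M_i:=\lceil2^{n(R_i-\delta)}\rceil$ and $N:=M_1M_2$.

The parameters in \eqref{eq:crit} may depend on $n$, and all estimates below are uniform in them. By symmetry let $(j,k)=(1,2)$. We may assume $\gamma+t\le\max_iR_i$, since otherwise $V=W_2$ and $\gamma=\max_iR_i$ also satisfy \eqref{eq:crit}. Thus
\begin{equation}\label{eq:large}
N2^{-n(\gamma+t)}\ge2^{n(\min_iR_i-2\delta)}.
\end{equation}
Round $V$ to a conditional type $V_n$ given $P$ without enlarging its support. This changes $I(P,V)$ and $t$ by $o(1)$. Let $Q:=PV_n$ be the output type.

\subsubsection{Single-user codes}
By the last line of \eqref{eq:crit}, for large $n$ there is a code for $W_i$ with $2M_i$ words and maximum error at most $2^{-n(\gamma+t+\eta)-1}$. For node 1 we keep any $M_1$ words. For node 2 we split the code into two halves and keep a half for which the union $\set U$ of the decoding sets satisfies
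\begin{equation}\label{eq:half}
|\set U\cap T_Q|\le\tfrac12|T_Q|.
\end{equation}

\subsubsection{Special cells}
Reserve $h:=\lfloor\eps_1\eps_2M_2\rfloor$ rows and select $S:=\lfloor2^{-n\gamma}hM_1\rfloor$ special cells in them as follows. Go through the columns and give each $\lfloor S/M_1\rfloor$ or $\lceil S/M_1\rceil$ cells, using the reserved rows in cyclic order. Then each row has at most $\lceil2^{-n\gamma}M_1\rceil$ special cells, and each column has at most $\lceil2^{-n\gamma}M_2\rceil$.

By the first line of \eqref{eq:crit}, there is a code for $W_1$ in $T_P$ with $\lceil2^{-n\gamma}M_1\rceil$ words and maximum error at most $2^{-n(t+\eta)-1}$. Independently for each reserved row, apply a uniformly random coordinate permutation to this code. Assign its words and decoding sets $\set D_1$ to the special cells of that row. Within one column, the special codewords are then independent and uniform on $T_P$. For a special cell $v$ let
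\[
\set D_2(v):=T_{V_n}(x(v))\setminus\Big(\set U\cup\bigcup_{v'}T_{V_n}(x(v'))\Big),
\]
where $v'$ runs over the other special cells of its column.

When $x(v)$ is sent, the output at node 2 lies in $T_{V_n}(x(v))$ with probability $2^{-n(t+o(1))}$. Given this event, and averaged over the permutations, the output is uniform on $T_Q$ and independent of the words $x(v')$. It lies in $\set U$ with probability at most $\frac12$ by \eqref{eq:half}. It lies in one of the other shells with probability at most
\[
2^{-n\gamma}M_2\,2^{-n(I(P,V)-o(1))}\le2^{-n(\delta-o(1))},
\]
by the second line of \eqref{eq:crit}. Hence we can fix the permutations so that
\[
\Theta:=\sum_{v\text{ special}}\big(1-\lambda_2(v)\big)\ge S\,2^{-n(t+o(1))}\ge N2^{-n(\gamma+t+o(1))}.
\]
Put $\Lambda:=N2^{-n(\gamma+t+\eta)}$. In view of \eqref{eq:large}, we have $\Theta\ge2\Lambda+1$ for large $n$.

\subsubsection{Remaining cells and error probability}
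Let $a:=\lceil\eps_2N+\Lambda\rceil$. For large $n$ we have $S\le a\le N-hM_1$, because $\eps_2+\eps_1\eps_2<1$. Devote $a-S$ cells outside the reserved rows to node 1. Devote the $N-a$ cells which are still unassigned to node 2. The sets $\set D_1$ are disjoint along rows, since no row contains both a special cell and a cell devoted to node 1. The sets $\set D_2$ are disjoint along columns by construction. Finally,
\begin{align*}
\textstyle\sum_v(1-\lambda_1(v))&\ge a-\Lambda\ge(1-\eps_1)N,\\
\textstyle\sum_v(1-\lambda_2(v))&\ge N-a-\Lambda+\Theta\ge(1-\eps_2)N.
\end{align*}
Thus $R\in\Cav(\eps)$. \done

\subsection{Proof of Converse on the Critical Line}

Fix $\eta>0$ and consider a code with average errors at most $\eps$, where $\eps_1+\eps_2=1$. We show that its rate pair $r$ satisfies $(r-o(1))^+\in\set K_n(-\eta)$ for large $n$, uniformly in the code. By Lemma~\ref{lem:slack} this gives $\Cav(\eps)\subseteq\Ccr$.

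Let $\E$ denote the mean over the cells, and put
\[
u(v):=\min_i\lambda_i(v),\qquad w(v):=1-\max_i\lambda_i(v).
\]
We say that $v$ \emph{favors} the node attaining the minimum, with ties broken arbitrarily. Since $\lambda_1+\lambda_2=1+u-w$, we have $\E u\le\E w$. Define $G:=\E[w\,\mathbf 1\{u\le2w\}]$. Then $\E w\le G+\frac12\E u$, and so
\begin{equation}\label{eq:balance}
\E u\le\E w\le2G\le2^{1-ng},\qquad
g:=\min\big\{-\tfrac1n\log G,\ \max_ir_i\big\},
\end{equation}
where $-\log0:=\infty$.

\subsubsection{Most cells are reliable for one node}
We claim that
\begin{equation}\label{eq:bulk}
r_i\le\rho_{i,n}(g-\eta/2)+o(1),\qquad i=1,2.
\end{equation}
For $g\le\eta/2$ this follows from \eqref{eq:rect} and Theorem~\ref{th:single}. Let $g>\eta/2$ and $c:=(1-\eps_i)/3$. The cells which do not favor node $i$ have $\lambda_i=1-w$. Their fraction is therefore at most $\eps_i+\E w\le\eps_i+c$ for large $n$. By \eqref{eq:balance}, the fraction of cells with $u>2^{1-ng}/c$ is at most $c$. Thus a fraction at least $c$ of the cells satisfy
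\[
\lambda_i\le2^{1-ng}/c\le2^{-n(g-\eta/2)-1}.
\]
Applying \eqref{eq:line} to their most frequent type gives \eqref{eq:bulk}.

If $g=\max_ir_i$, then $\gamma=g$, $V=W_k$, and any $P$ finish the proof. From now on we may assume that $G=2^{-ng}$, where $g$ is bounded by \eqref{eq:rect}.

\subsubsection{Some cells are useful for both nodes}
The cells with $w\le G/2$ contribute at most $G/2$ to $G$. Classify the other cells with $u\le2w$ by the favored node, the type of the codeword, and the integer $l\ge0$ with $2^{-l-1}<w\le2^{-l}$. There are $O(n\tau_n)$ classes, so one of them contributes at least $2^{-n(g+o(1))}$ to $G$. Let $j$ be its favored node, $k$ the other node, $P$ its type, $2^{-n\gamma_0}$ its fraction of all cells, and $t_0:=l/n$. Then
\begin{equation}\label{eq:class}
\gamma_0+t_0\le g+o(1).
\end{equation}
Since $u+w\le1$ and $u\le2w$, the cells of this class have $\lambda_j\le\min\{\frac23,2^{1-nt_0}\}$. From \eqref{eq:line} we obtain
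\begin{equation}\label{eq:nodej}
r_j\le\gamma_0+\rho_{j,n}(t_0-\eta/2,P)+o(1).
\end{equation}
Here we use the bound $2^{1-nt_0}$ if $t_0\ge\eta/2$, and otherwise the bound $\frac23$ with Theorem~\ref{th:single}.

Some $k$-line contains $M\ge2^{-n\gamma_0}M_k$ cells of the class. As in \cite{DK}, we split their disjoint decoding sets by the conditional type $V$ of the output given the codeword. This gives
\[
M2^{-nt_0-1}\le\sum_V2^{-n(D(V\|W_k|P)+H(V|P))}\min\big\{M2^{nH(V|P)},\,2^{nH(PV)}\big\}.
\]
The number of terms is polynomial in $n$. Hence some $V$, with $t:=D(V\|W_k|P)$, satisfies
\[
t+\big(r_k-\gamma_0-I(P,V)\big)^+\le t_0+\xi_n,
\]
where $\xi_n=O(\frac{\log n}n)$. Put $\gamma:=\gamma_0+t_0+\xi_n-t$. Then $\gamma\ge\gamma_0$ and $r_k\le\gamma+I(P,V)$. For large $n$ we also have $t-\eta\le t_0-\eta/2$ and, by \eqref{eq:class}, $\gamma+t-\eta\le g-\eta/2$. Therefore \eqref{eq:nodej} and \eqref{eq:bulk} give the other inequalities of \eqref{eq:crit} with $s=-\eta$, up to $o(1)$ in the rates. The proof of Theorem~\ref{th:main} is complete. \done

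\begin{corollary}
Suppose that $\Cbc\ne[0,C_1]\times[0,C_2]$, and let $\eps\in(0,1)^2$. Then $\Cav(\eps)=\Cbc$ if and only if $\eps_1+\eps_2<1$.
\end{corollary}
\begin{IEEEproof}
Only $\Ccr\ne\Cbc$ remains to be shown. The hypothesis implies $C_1,C_2>0$. Let $\alpha<1$ be maximal with $R:=\alpha[C_1,C_2]\in\Cbc$, and choose $P$ with $I_k(P)\ge R_k$ for both $k$. For small $\gamma>0$, Theorem~\ref{th:single} gives $R_i+\gamma\le\rho_{i,n}(\gamma)$ for large $n$. Taking $V=W_k$ and types tending to $P$, we find $R+\gamma\in\Ccr$. By the maximality of $\alpha$, this pair is not in $\Cbc$.
\end{IEEEproof}

\section{Sharper Versions of the Coding Theorem and its Converse}\label{sec:second}

Throughout this section we fix a rate pair $R$ with positive coordinates and $\eps\in(0,1)^2$.

\begin{definition}
A pair $L\in\R^2$ belongs to the \emph{second-order region} $\Lmax(R,\eps)$ if for every $\delta>0$ and all large $n$ there is a code with $\log M_k\ge nR_k+\sqrt n(L_k-\delta)$ and maximum error at most $\eps_k$ at node $k$, $k=1,2$. The region $\Lav(R,\eps)$ is defined with the average error.
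\end{definition}

Let $\Phi$ be the standard normal distribution function, and let
\[
\sigma_k^2(P):=\sum_{x:P(x)>0}P(x)\,\mathrm{Var}_{Y\sim W_k(\cdot|x)}\Big[\log\frac{W_k(Y|x)}{PW_k(Y)}\Big].
\]
For nonempty $K\subseteq\{1,2\}$ put $\Pi_K:=\{P:I_k(P)\ge R_k\text{ for all }k\in K\}$. Let $\set T_K$ be the closure of the set of all $\Delta\in\R^K$ such that, for some $s\ge0$ and some distribution $P'$,
\[
\Delta_k\le s\,(I_k(P')-R_k)\qquad\text{for all }k\in K.
\]
For $R\in\Cbc$, the set $\set T_{\{1,2\}}$ is the tangent cone of $\Cbc$ at $R$. For $e\in(0,1]^2$ and $K:=\{k:e_k<1\}$ define
\[
\set G(e):=\Big\{L\in\R^2:\big(L_k-\sigma_k(P)\Phi^{-1}(e_k)\big)_{k\in K}\in\set T_K\text{ for some }P\in\Pi_K\Big\},
\]
with $\set G([1,1]):=\R^2$.

\begin{theorem}\label{th:second}
For every discrete memoryless bidirectional broadcast channel,
\[
\Lmax(R,\eps)=\set G(\eps).
\]
If $\eps_1+\eps_2\ne1$, then $\Lav(R,\eps)$ is the closure of
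\begin{equation}\label{eq:lav}
\bigcup\big\{\set G(e)\cap\set G(e'):\ e,e'\in(0,1]^2,\ \theta\in[0,1],\ \theta e+(1-\theta)e'<\eps\big\},
\end{equation}
where the inequality is strict in both coordinates.
\end{theorem}

The theorem covers corners of the capacity region, non-unique optimal input distributions, and vanishing variances. It rests on two finite block length bounds. For $P\in\set P_n$ and $x\in T_P$ let
\[
F_k(s,P):=W_k^n\big(\{y:W_k^n(y|x)\le2^s(PW_k)^n(y)\}\,\big|\,x\big),
\]
which does not depend on the choice of $x$. Put $\kappa_n:=\log(12n^2\tau_n^3)=O(\log n)$ and
\[
F_k^\pm(P):=F_k(\log M_k\pm\kappa_n,P),\qquad F^\pm(P):=[F_1^\pm(P),F_2^\pm(P)].
\]
The first part of the next lemma adapts Feinstein's construction \cite{Fein}, using a mixture of output distributions as in \cite{Hayashi}. The second part is a bound of Verd\'u--Han type \cite{VH}.

\begin{lemma}\label{lem:finite}
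Let $n,M_1,M_2$ be arbitrary.
\begin{enumerate}
\item For every assignment of types $P(v)\in\set P_n$ to the cells, there is a code with $\lambda_k(v)\le F_k^+(P(v))+\frac1n$ for all $v$ and $k$.
\item In any code, let $\pi(P)$ be the fraction of cells with codewords of type $P$, and let $\mu_k(P)$ be the mean of $\lambda_k$ over these cells. Then $\pi(P)\big(F_k^-(P)-\mu_k(P)\big)\le\frac1{n\tau_n}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $Q_k$ be the average of $(PW_k)^n$ over $P\in\set P_n$, and put
\[
\set B_k(x):=\{y:W_k^n(y|x)>6n\tau_n^2M_kQ_k(y)\}.
\]
Then $Q_k(\set B_k(x))\le1/(6n\tau_n^2M_k)$. We fill the cells one at a time, always with $\set D_k(v)\subseteq\set B_k(x(v))$. Let $v$ be the current cell and $P:=P(v)$. The union $\set U_k$ of the sets $\set D_k$ already assigned on its $k$-line has $Q_k(\set U_k)\le1/(6n\tau_n^2)$.

If $X$ is uniform on $T_P$, its output distribution at node $k$ is bounded pointwise by $\tau_n(PW_k)^n\le\tau_n^2Q_k$. By Markov's inequality, $W_k^n(\set U_k|X)>\frac1{2n}$ has probability at most $\frac13$. So some $x\in T_P$ has $W_k^n(\set U_k|x)\le\frac1{2n}$ for both $k$. Set $x(v):=x$ and $\set D_k(v):=\set B_k(x)\setminus\set U_k$.

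The set $\set E_k:=\{y:Q_k(y)>2n\tau_n(PW_k)^n(y)\}$ is permutation invariant. Hence $W_k^n(\set E_k|x)\le\tau_n(PW_k)^n(\set E_k)\le\frac1{2n}$. Outside $\set B_k(x)\cup\set E_k$ we have $W_k^n(y|x)\le2^{\kappa_n}M_k(PW_k)^n(y)$. Adding the three contributions to the error proves the claim.

2) Let $s:=\log M_k-\kappa_n$. A cell of type $P$ satisfies $F_k(s,P)-\lambda_k(v)\le2^s(PW_k)^n(\set D_k(v))$. Along each $k$-line the right sides add up to at most $2^s$. Summing over the lines and dividing by $M_1M_2$ gives the bound $2^{-\kappa_n}\le1/(n\tau_n)$.
\end{IEEEproof}

We next pass to the limit. In the direct part we move the input distribution by $O(n^{-1/2})$, as is done for other channels in \cite{Pol,ST}.

\begin{lemma}\label{lem:limit}
Let $M_k$ depend on $n$, and put $L_{k,n}:=(\log M_k-nR_k)/\sqrt n$.
\begin{enumerate}
\item If $\liminf L_{k,n}\ge L_k$ for both $k$, and $F^-(P_n)\to f$ along a subsequence for some $P_n\in\set P_n$, then $L\in\set G(e)$ for all $e\in(0,1]^2$ with $e\ge f$.
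\item If $L\in\set G(e)$ and $L_{k,n}\to L_k-\delta$ for both $k$ and some $\delta>0$, then there are $P_n\in\set P_n$ with $\limsup F_k^+(P_n)<e_k$ for every $k$ with $e_k<1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The function $F_k(\cdot,P)$ is the distribution function of a sum of $n$ independent variables with total mean $nI_k(P)$ and total variance $n\sigma_k^2(P)$. A summand belonging to the letter $x$ is bounded in modulus by $\log(1/P(x))$ plus a constant. Hence $\sigma_k$ is continuous, and the third absolute moments add up to $O(n)$ uniformly in $P$. Consequently, if $P_n\to P$, then
\begin{equation}\label{eq:clt}
F_k\big(nI_k(P_n)+\sqrt n\,z,\,P_n\big)\to\Phi\big(z/\sigma_k(P)\big).
\end{equation}
For $\sigma_k(P)>0$ this is the Berry--Esseen theorem. For $\sigma_k(P)=0$ we use \eqref{eq:clt} only for $z\ne0$, where it holds with limit $0$ or $1$ by Chebyshev's inequality. We may assume that $K:=\{k:e_k<1\}$ is nonempty. Below, $k$ ranges over $K$ and $z_k:=\sigma_k(P)\Phi^{-1}(e_k)$.

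1) Pass to a further subsequence with $P_n\to P$. For $z>z_k$ the limit in \eqref{eq:clt} exceeds $e_k\ge f_k$. Therefore $\log M_k-\kappa_n\le nI_k(P_n)+\sqrt n(z_k+o(1))$, which gives
\[
L_k-z_k\le\sqrt n\,(I_k(P_n)-R_k)+o(1).
\]
It follows that $P\in\Pi_K$ and $(L_k-z_k)_{k\in K}\in\set T_K$.

2) Take $P\in\Pi_K$ as in the definition of $\set G(e)$. Choose $s$ and $P'$ with $L_k-z_k-\delta/2\le s(I_k(P')-R_k)$. Let $P_n$ be a type within $O(1/n)$ of $(1-s/\sqrt n)P+(s/\sqrt n)P'$. The rounding changes $nI_k$ by $O(\log n)$, so concavity gives
\[
nI_k(P_n)\ge nR_k+\sqrt n\,(L_k-z_k-\delta/2)-O(\log n).
\]
Thus $\log M_k+\kappa_n\le nI_k(P_n)+\sqrt n(z_k-\delta/4)$ for large $n$, and \eqref{eq:clt} proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:second}]
For achievability let $M_k:=\lceil2^{nR_k+\sqrt n(L_k-\delta)}\rceil$. If $L\in\set G(\eps)$, assign the type from Lemma~\ref{lem:limit} to all cells and apply the first part of Lemma~\ref{lem:finite}. If $L$ lies in the set \eqref{eq:lav}, assign the type for $e$ to $\lfloor\theta M_1M_2\rfloor$ cells and the type for $e'$ to the others. The average errors are then at most $\theta e+(1-\theta)e'+o(1)<\eps$. Note also that $\Lav(R,\eps)$ is closed.

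For the converses, a diagonal argument gives codes with $\liminf L_{k,n}\ge L_k$. Under the maximum error constraint choose $P_n$ with $\pi(P_n)\ge1/\tau_n$. Then $F^-(P_n)\le\eps+\frac1n$ by Lemma~\ref{lem:finite}, and $L\in\set G(\eps)$ by Lemma~\ref{lem:limit}.

Under the average error constraint, Lemma~\ref{lem:finite} gives $\sum_P\pi(P)F^-(P)\le\eps+\frac1n$. Every point of a convex polygon dominates a point on one of its edges, so this inequality also holds for a mixture of two types. Along a subsequence, the weight and the two values of $F^-$ converge to $\theta,f,f'$ with
\[
\theta f+(1-\theta)f'\le\eps.
\]
We may assume $0<\theta<1$, taking both points equal if necessary.

It remains to make the inequality strict. Fix $\delta>0$ and $\bar\sigma>\max_{k,P}\sigma_k(P)$. The map $h(a):=\Phi(\Phi^{-1}(a)-\delta/\bar\sigma)$ extends to an increasing bijection of $[0,1]$ with $h(a)<a$ on $(0,1)$. We apply it coordinatewise. If $e\in(0,1]^2$ and $e\ge h(f)$, then $L\in\set G(h^{-1}(e))$ by Lemma~\ref{lem:limit}, and hence $L-\delta\in\set G(e)$. The same holds for $f'$.

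Now $\theta h(f)+(1-\theta)h(f')\le\eps$, and equality in coordinate $k$ forces $\{f_k,f_k'\}=\{0,1\}$. If equality holds in just one coordinate, or if $\{f,f'\}=\{[0,0],[1,1]\}$, a small change of $\theta$ makes both inequalities strict. The only other case with an equality is that both coordinates are equalities and $\{f,f'\}=\{[0,1],[1,0]\}$. This would give $\eps_1+\eps_2=1$. So we may assume strict inequalities. Replacing the zero coordinates of $h(f)$ and $h(f')$ by small positive numbers, we obtain $e$ and $e'$ which show that $L-\delta$ lies in the set \eqref{eq:lav}.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

\subsection{Smooth Boundary Points and a Binary Channel}

At a smooth boundary point of $\Cbc$ the mixture in \eqref{eq:lav} takes a simple form: the relay gives up one node on a fraction of the cells and uses a single type on the rest. Sacrificing a fraction of the messages is also known to help under a long-term power constraint \cite{YCDP}.

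\begin{proposition}\label{prop:smooth}
Suppose that $\Pi_{\{1,2\}}=\{P\}$ and $\set T_{\{1,2\}}=\{\Delta:a\cdot\Delta\le0\}$, where $b_k:=a_k\sigma_k(P)>0$ for both $k$. Put $\psi(e):=b_1\Phi^{-1}(e_1)+b_2\Phi^{-1}(e_2)$. Then for $\eps\in(0,1)^2$ with $\eps_1+\eps_2<1$,
\[
\Lmax(R,\eps)=\{L:a\cdot L\le\psi(\eps)\},\qquad\Lav(R,\eps)=\{L:a\cdot L\le\psi^*(\eps)\},
\]
where
\[
\psi^*(\eps):=\max\Big\{\sup_{0\le\theta<\eps_1}\psi\Big(\frac{\eps_1-\theta}{1-\theta},\frac{\eps_2}{1-\theta}\Big),\ \sup_{0\le\theta<\eps_2}\psi\Big(\frac{\eps_1}{1-\theta},\frac{\eps_2-\theta}{1-\theta}\Big)\Big\}.
\]
\end{proposition}
\begin{IEEEproof}
For $e\in(0,1)^2$ we have $\set G(e)=\{L:a\cdot L\le\psi(e)\}$. The form of the tangent cone implies $R_k<C_k$ for both $k$, so $\set G(e)=\R^2$ if a coordinate of $e$ equals $1$. This gives $\Lmax$. The arguments $e$ of $\psi$ in the definition of $\psi^*$ satisfy $\eps=(1-\theta)e+\theta z$ with $z\in\{[1,0],[0,1]\}$. If $a\cdot L<\psi(e)$, we lower $e$ slightly and raise the zero coordinate of $z$ by a sufficiently small amount. This puts $L$ in the set \eqref{eq:lav}.

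Conversely, let $L$ lie in that set. The curve $\{\psi=a\cdot L\}$, with its endpoints $[0,1]$ and $[1,0]$, is the graph of a decreasing function $\varphi$, and $\eps$ lies above the lower convex envelope of $\varphi$. In terms of $u=\Phi^{-1}(e_1)$,
\[
\ln(-\varphi'(e_1))=\ln(b_1/b_2)+\tfrac12u^2-\tfrac12\big((a\cdot L-b_1u)/b_2\big)^2.
\]
Since $\eps_1+\eps_2<1$, the envelope is not the segment joining the endpoints. In particular $\varphi'$ is not constant, and so it takes each value at most twice. A chord of the envelope joining two interior points of the graph would have its slope attained at both ends and, by the mean value theorem, in between. Hence each chord joins an interior point to an endpoint. We conclude that $\eps\ge(1-\theta)e+\theta z$ for an endpoint $z$, some $\theta\in[0,1)$, and some $e\in(0,1)^2$ with $\psi(e)=a\cdot L$. As $\psi$ is increasing, $a\cdot L\le\psi^*(\eps)$.
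\end{IEEEproof}

As an example take binary alphabets, $W_1(0|0)=1$, $W_1(1|1)=\frac12$, and $W_2(y|x)=W_1(y|1-x)$. With $p:=P(1)$ and the binary entropy $H$,
\[
I_1(p)=H(p/2)-p,\qquad\sigma_1^2(p)=\frac p4\Big(\log\frac{2-p}p\Big)^2.
\]
For node 2 we replace $p$ by $1-p$. The functions $I_1$ and $I_2$ are strictly concave, with maximizers $\frac25$ and $\frac35$. So $\Cbc$ is not a rectangle, and the strong converse fails on the critical line.

For $p\in(\frac25,\frac35)$, Proposition~\ref{prop:smooth} applies to $R=[I_1(p),I_2(p)]$ with $a=[I_2'(p),-I_1'(p)]$. The derivative at $\theta=0$ of the first expression in $\psi^*$ is
\[
\frac{b_2\eps_2}{\Phi'(\Phi^{-1}(\eps_2))}-\frac{b_1(1-\eps_1)}{\Phi'(\Phi^{-1}(\eps_1))}.
\]
As $p\to\frac35$, the weight $b_1$ tends to zero while $b_2$ has a positive limit, so the derivative becomes positive. Thus for \emph{every} $\eps\in(0,1)^2$ with $\eps_1+\eps_2<1$ there are boundary points at which $\Lav(R,\eps)$ is strictly larger than $\Lmax(R,\eps)$.

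\subsection{Critical Region and Reliability Function}

The region $\Cmax([0,0])$ meets the axes at the zero-error capacities of the two links, so any description of it also describes these. We now show that the critical region stands in the same relation to the reliability function.

Let $W:\set X_0\to\set Y$ be any discrete memoryless channel, and let $r>0$ be below its capacity. Define $\rho^W_n(t)$ for $W$ as we defined $\rho_{k,n}(t)$ for $W_k$. The reliability function of $W$ is
\[
E(r):=\sup\{t\ge0:\liminf_{n\to\infty}\rho_n^W(t)\ge r\}.
\]
For an integer $q$ let $\set X$ be the disjoint union of $\set X_0\times[q]$ and $[q]$. On input $(x,i)$, node 1 receives $i$ together with the output of $W$ for $x$, and node 2 receives $1$. On input $i\in[q]$, node 2 receives $i$, and node 1 receives what it would for a fixed input $(x_0,1)$. Put
\[
\Gamma(R):=\min_{P,V}\Big(D(V\|W_1|P)+\max\{0,\ R_1-I(P,V),\ R_2-I_2(P)\}\Big).
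\]
This is a single-letter expression, and it is $1$-Lipschitz in the maximum norm.

\begin{proposition}
Let $R_1=r+\log q$ and $0\le R_2\le\log q$. Then $R\in\Ccr$ if and only if $\Gamma(R)\le E(r)$. As $R_2$ runs from $0$ to $\log q$, the value $\Gamma(R)$ grows continuously from $0$ to at least $\frac12\log(q/|\set Y|)-1$.
\end{proposition}
\begin{IEEEproof}
The link $W_1$ is $W$ in parallel with a noiseless $q$-ary channel, with one input letter repeated. Sorting codewords by their noiseless part shows that, without a type constraint, the optimal code sizes for $W_1$ are $q^n$ times those for $W$. Thus $\rho_{1,n}(t)=\log q+\rho_n^W(t)+o(1)$ uniformly in $t$. Since $W_2$ is deterministic, $\rho_{2,n}(t,P)=I_2(P)+o(1)$ uniformly in $t$ and $P$.

For $(j,k)=(1,2)$ in Definition~\ref{def:crit} we must have $V=W_2$ on the support of $P$. Up to $o(1)$, this case is contained in the case $(j,k)=(2,1)$ with $V=W_1$. Hence the first two lines of \eqref{eq:crit} for $(R-\delta)^+$ force $\gamma+t\ge\Gamma(R)-\delta-o(1)$. If $R\in\Ccr$, the last line then gives $\liminf\rho_n^W(t')\ge r$ for all $t'<\Gamma(R)$, that is, $\Gamma(R)\le E(r)$. Conversely, if $\Gamma(R)\le E(r)$, we take a minimizing pair $P,V$ and approximate $P$ by types with the same support. This verifies condition (ii) of Lemma~\ref{lem:slack}.

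Clearly $\Gamma(R)=0$ for $R_2=0$. Let $\alpha:=P(\set X_0\times[q])$. If $D(V\|W_1|P)<\infty$, bounding the output entropies gives $I(P,V)\le\log|\set Y|+1+\alpha\log q$ and $I_2(P)\le1+(1-\alpha)\log q$. Adding these proves the bound at $R_2=\log q$.
\end{IEEEproof}

For large $q$, any finite value of $E(r)$ can therefore be read off from the boundary of $\Ccr$. A single-letter formula for the critical region would determine the reliability function of every discrete memoryless channel at all positive rates below capacity.

\section{Conclusion}

We have characterized the $[\eps_1,\eps_2]$-capacity regions of the bidirectional broadcast channel for all error parameters and both error criteria. The zero-error and the critical cases reduce exactly to single-user problems. For positive error parameters we have also obtained the second-order regions in single-letter form. One input type suffices for the maximum error, while two suffice, and can be needed, for the average error. Second-order terms at zero error, and for the average error on the critical line, are not determined here.

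\begin{thebibliography}{99}
\bibitem{OBSB} T. J. Oechtering, I. Bjelakovi\'c, C. Schnurr, and H. Boche, ``Broadcast capacity region of two-phase bidirectional relaying,'' arXiv:cs/0703078, 2007.
\bibitem{KS} G. Kramer and S. Shamai, ``Capacity for classes of broadcast channels with receiver side information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.
\bibitem{Xie} L.-L. Xie, ``Network coding and random binning for multi-user channels,'' in \emph{Proc. Canadian Workshop Inf. Theory}, 2007.
\bibitem{Tuncel} E. Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{BOSB} I. Bjelakovi\'c, T. J. Oechtering, C. Schnurr, and H. Boche, ``On the strong converse for the broadcast capacity region of two-phase bidirectional relaying,'' in \emph{Proc. IEEE Inf. Theory Workshop on Inf. Theory for Wireless Networks}, 2007.
\bibitem{AW} R. Ahlswede and J. Wolfowitz, ``The structure of capacity functions for compound channels,'' in \emph{Probability and Information Theory}, Lecture Notes in Math., vol.~89, 1969.
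\bibitem{Kieffer} J. C. Kieffer, ``$\epsilon$-capacity of binary symmetric averaged channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{GKV} L. Gargano, J. K\"orner, and U. Vaccaro, ``Capacities: From information theory to extremal set theory,'' \emph{J. Combin. Theory Ser. A}, vol.~68, 1994.
\bibitem{Strassen} V. Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962.
\bibitem{Hayashi} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Pol} Y. Polyanskiy, ``On dispersion of compound DMCs,'' in \emph{Proc. Allerton Conf.}, 2013.
\bibitem{TK} V. Y. F. Tan and O. Kosut, ``On the dispersions of three network information theory problems,'' arXiv:1201.3901, 2012.
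\bibitem{TSSD} D. Tuninetti, P. Sheldon, B. Smida, and N. Devroye, ``On second order rate regions for the static scalar Gaussian broadcast channel,'' arXiv:2209.15050, 2022.
\bibitem{Tan} V. Y. F. Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583, 2026.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{CK81} I. Csisz\'ar and J. K\"orner, ``On the capacity of the arbitrarily varying channel for maximum probability of error,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~57, 1981.
\bibitem{Ahl} R. Ahlswede, ``Coloring hypergraphs: A new approach to multi-user source coding, II,'' \emph{J. Combin. Inform. System Sci.}, vol.~5, 1980.
\bibitem{DK} G. Dueck and J. K\"orner, ``Reliability function of a discrete memoryless channel at rates above capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
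\bibitem{Fein} A. Feinstein, ``A new basic theorem of information theory,'' \emph{IRE Trans. Inf. Theory}, vol.~4, 1954.
\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{ST} J. Scarlett and V. Y. F. Tan, ``Second-order asymptotics for the Gaussian MAC with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{YCDP} W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, ``Optimum power control at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\end{thebibliography}

\end{document}
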